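# Mirror symmetry and localization for generalized topological sigma models with $H$-flux

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compare the full rings of local observables of T-dual topological sigma models with compact twisted generalized Kähler targets. Both rings lie in one finite-dimensional ring graded by momentum and winding. We compute every charge sector by a fixed point formula, under a hypothesis satisfied by all one-loop conformal models and by all anomaly-free models with $H=0$. This gives a necessary and sufficient condition for the mirror map to identify the observables. The condition always holds for anomaly-free models with $H=0$, in any dimension and for any smooth torus fibration. With flux it can fail: we construct a six-dimensional mirror pair, conformal and anomaly-free on both sides, whose rings have dimensions four and eight. Anomalies and genus zero instantons are also compared.

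## 1 Introduction

The A and B twists of Witten [1] turn mirror symmetry into a statement about finite-dimensional rings. The purpose of this paper is to decide when T-duality identifies these rings for targets with generalized geometry.

The target of an $\mathcal N=(2,2)$ sigma model carries bi-Hermitian data $(g,I_+,I_-,H)$ [2], or equivalently a twisted generalized Kähler structure (GKS) $\mathcal J_{1/2}$ [3]. Let $L$ be the $i$-eigenbundle of $\mathcal J_1$. Up to complex conjugation, the classical ring of local observables of the generalized B model is the Lie algebroid cohomology $H(L)$, and its anomaly is $c_1(L)$ [4]. The generalized A model is obtained by reversing $I_-$.

Chiantese, Gmeiner and Jeschek [5] constructed a mirror map between the two models on $T^3\times T^3$ with $H=0$, and used it to relate observables, instantons and anomalies. Building on [6], Cavalcanti and Gualtieri [7] defined such a map for principal torus bundles with flux. Later work includes monodromy [8], Courant algebroid relations [9] and the symmetries of solitons [10].

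The map of [7] acts on torus-invariant fields, but observables need not be invariant. The other Fourier modes go to winding sectors [11], which are not fields on the mirror. If $\mathcal J_1$ has a closed pure spinor, Hodge theory [12] reduces $H(L)$ to twisted de Rham cohomology, and the extra modes drop out. This argument fails for the basic models with flux. On a semisimple group the twisted cohomology vanishes, while Hu [13] found that $H(L)$ is an exterior algebra.

We replace the closed spinor by a Killing condition on the modular vector field $\chi$ of $\mathcal J_1$, and prove the following.

* The ring $H(L)$ is, as a vector space, a twisted cohomology of the zero set of $\chi$ (Theorem 1).
* Each component of the locus where $\chi$ is tangent to the fibres has a definite momentum and winding. These components account exactly for the difference between the two rings (Theorem 2).
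* There is no difference for anomaly-free models with $H=0$, or when both torus bundles have vanishing real Chern classes.
* There is a difference for the Wess–Zumino–Witten model on $(S^3\times S^3)/\mathbb Z_k$ and its mirror $S^2\times S^3\times S^1$. The same pair shows that anomaly cancellation need not be preserved.

The method extends the Kähler identities of [12] to Witten's equivariant differential [14], in the twisted form introduced by Han and Mathai [15]. Fixed point formulas for Dolbeault cohomology and its generalized version appear in [16], and winding observables of a noncompact A model in [17]. To our knowledge the formula for $H(L)$, the criterion and the counterexample are new.

Section 2 sets up the mirror map. In section 3 we prove the localization formula using pure spinors, and in section 4 we apply it to the sigma models. Section 5 contains the counterexample. The appendix verifies our hypothesis for the classes of models named in the abstract.

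## 2 The mirror map $\mathcal M$

Let $M$ be compact and connected. We let $T\oplus T^*$ act on forms by $(X+\xi)\cdot\psi=\iota_X\psi+\xi\wedge\psi$, and use the bracket derived from $d_H=d+H\wedge$,
$$[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Y(d\xi+\iota_XH).\tag{1}$$
The $B$-field is absorbed in $H$, so the generalized metric has eigenbundles $C_\pm=\{X\pm gX\}$. For a GKS the form $H$ has type $(2,1)+(1,2)$ for both $I_\pm$, and $I_\pm$ is parallel for $\nabla^\pm=\nabla^g\mp\frac12g^{-1}H$ [3]. We have
$$L=\ell_+\oplus\ell_-,\qquad \ell_\pm=\{X\pm gX: X\in T^{1,0}_\pm\}.$$

Suppose that $\pi:M\to B$ is a principal bundle for a torus $\mathbb T$ preserving the GKS. We identify elements of its Lie algebra $\mathfrak t$ with the vector fields they generate. A T-dual is a principal $\hat{\mathbb T}$-bundle $(\hat M,\hat H)$ over $B$ with an invariant two-form $F$ on $P=M\times_B\hat M$ such that
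$$dF=H-\hat H$$
and such that the pairing $F:\mathfrak t\times\hat{\mathfrak t}\to\mathbb R$, which is then constant, is nondegenerate.

For an invariant section $e=X+\xi$, let $\tilde e$ be the unique lift of $X$ to $P$ with $F(\tilde e,Y)=\xi(Y)$ for all $Y\in\mathfrak t$. Let $\hat X$ be its projection to $\hat M$. The mirror map is
$$\mathcal Me=\hat X+\xi-\iota_{\tilde e}F.\tag{2}$$
We use two facts from [7, sections 2 and 3]. The map $\mathcal M$ is an isomorphism on invariant sections which preserves pairing and bracket. The map $\tau=\int_{\mathbb T}e^F\wedge$ is an isomorphism on invariant forms, with
$$\tau d_H=d_{\hat H}\tau,\qquad \tau(e\cdot\psi)=\mathcal Me\cdot\tau\psi.\tag{3}$$

Following [5] we label the mirror GKS by $\hat{\mathcal J}_{2/1}=\mathcal M\mathcal J_{1/2}\mathcal M^{-1}$. Then $\hat L=\mathcal ML$ belongs to the generalized A model on $\hat M$. The mirror $B$-field can be absorbed in $\hat H$ and $F$.

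Both $L$ and $\hat L$ descend to the same Lie algebroid $L_B$ on $B$. The map $e\mapsto\tilde e=(X,\hat X)$ preserves brackets, so $L_B$ acts on $P$. This gives a differential graded algebra $C^\infty(P,\Lambda^\bullet L_B^*)$, whose cohomology ring we call $\mathcal R$.

This complex is elliptic. Indeed, $e\mapsto\tilde e$ has kernel $T^*B$, so by counting ranks it is onto $TP$. A nonzero real covector on $P$ thus gives a nonzero real functional on $T\oplus T^*$. Since $L\oplus\bar L$ is the whole complexification, this functional does not vanish on $L$, and the symbol sequence is exact.

Hence $\mathcal R$ is finite-dimensional and splits under $\mathbb T\times\hat{\mathbb T}$ into finitely many sectors $\mathcal R_{m,w}$. Here $Y\in\mathfrak t$ acts by $im(Y)$ and $\hat Y\in\hat{\mathfrak t}$ by $iF(w,\hat Y)$. The momentum $m\in\mathfrak t^*$ and the winding $w\in\mathfrak t$ run over the lattices of characters. Taking invariants under either torus gives the graded subrings
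$$H(L)=\bigoplus_m\mathcal R_{m,0},\qquad H(\hat L)=\bigoplus_w\mathcal R_{0,w}.\tag{4}$$
The mirror map identifies their common part $\mathcal R_{0,0}$. We say that mirror symmetry is *exact* if both rings equal $\mathcal R_{0,0}$.

As in [11], functions on $P$ of winding $w$ are sections of a line bundle $\mathcal N_w$ on $M$. It has the unitary connection $\nabla=d-i\iota_wF$, with curvature $i\iota_wH$. Since $F(w,\tilde e)=-\xi(w)$, the action of $L$ on such a section is
$$\tilde e\,s=\nabla_Xs-i\xi(w)s.\tag{5}$$
Thus $\mathcal R_{m,w}$ is the part of $H(L;\mathcal N_w)$ of weight $m$.

## 3 Pure spinors, the modular vector field and localization

Let $K$ be the pure spinor line annihilated by $L$. Fix a real function $\Phi$, and let $\rho$ be a local section of $K$ of norm $e^{-\Phi}$. By integrability there is a unique real section $e$ of $T\oplus T^*$ with
$$d_H\rho=ie\cdot\rho,\qquad e=-\chi+a.\tag{6}$$
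Up to normalization this is the modular field of [3]. A change $\rho\to e^{if}\rho$ sends the one-form $a$ to $a+df$. So the vector field $\chi$ is global, and $d-ia$ defines a unitary connection on $K^{-1}$.

We say that the model is of *Killing type* if, for some $\Phi$,
$$\mathcal L_\chi g=0,\qquad da=\iota_\chi H.\tag{7}$$
In the appendix we show that this holds in each of the following cases.

1. $H=0$ and $c_1(L)=0$ in real cohomology. Here $\chi=0$.
2. $K$ has a nowhere vanishing $d_H$-closed section. Again $\chi=0$.
3. The model is conformal at one loop with dilaton $\Phi$, that is, $\mathrm{Ric}^\pm+2\nabla^\pm d\Phi=0$.

The conditions (7) are affine in $\Phi$. When a torus acts, we may therefore average and take $\Phi$ and $\rho$ invariant.

The mirror of a model of Killing type is again of Killing type. By (1), condition (7) says that $[e,\cdot\,]$ preserves $C_\pm$. By (3), the spinors $\tau\rho$ satisfy (6) with $\mathcal Me$ in place of $e$, and they still differ by phases on overlaps. Since $\mathcal M$ preserves brackets, $[\mathcal Me,\cdot\,]$ preserves $\hat C_\pm$.

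The rest of this section needs no fibration. For a line bundle with unitary connection $\nabla$ and a real vector field $v$, set
$$D=d^\nabla+H\wedge+\,i\iota_v.$$
If the curvature is $-i\iota_vH$, it cancels the anticommutator of the last two terms, and
$$D^2=i\mathcal L^\nabla_v,\qquad \mathcal L_v^\nabla=\{d^\nabla,\iota_v\}.\tag{8}$$
If in addition $v$ preserves $g$, $H$ and $I_\pm$, we call the bundle together with $v$ *admissible*. Tensor products of admissible bundles are admissible, with the vector fields added. By section 2, $(\mathcal N_w,-w)$ is admissible.

For a model of Killing type, $(K^{-1},\chi)$ is admissible too. The curvature condition is part of (7), and it gives $\mathcal L_\chi H=0$. Equation (6) says that $D$ annihilates the tautological section $\mathbf 1=\rho\otimes\rho^{-1}$. By (8) the flow of $\chi$ then preserves $K$, and so it preserves $I_\pm$.

Now let $(\mathcal N,u)$ be admissible. We study $D$ on $\mathcal E=K^{-1}\otimes\mathcal N$, with $v=\chi+u$. Forms are bigraded by the orthogonal subbundles
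$$U^{r,s}=\Lambda^r\bar\ell_+\cdot\Lambda^s\bar\ell_-\cdot K.$$
By formula (19) of the appendix, $D$ is the sum of a skew-adjoint operator of bidegrees $(\pm1,0)$ and a self-adjoint operator of bidegrees $(0,\pm1)$. Hence
$$D=\delta_+-\delta_+^*+\delta_-+\delta_-^*,$$
where $\delta_+$ raises $r$ and $\delta_-$ raises $s$.

Although $D^2$ is not zero, it has bidegree $(0,0)$ by (8). Its other components give
$$\delta_\pm^2=\{\delta_+,\delta_-\}=\{\delta_+,\delta_-^*\}=0.$$
For $\delta=\delta_++\delta_-$ we conclude that $\delta^2=0$ and
$$\{D,D^*\}=2\{\delta_+,\delta_+^*\}+2\{\delta_-,\delta_-^*\}=2\{\delta,\delta^*\}.\tag{9}$$

The operator $\delta$ is the BRST differential. To see this, identify $\bar L$ with $L^*$ by the Clifford anticommutator. The graded commutator of $\delta$ with $\alpha\in C^\infty(\Lambda^\bullet L^*)$ is $d_L\alpha$, as it is for the raising part of $d_H$ [3]. For a section $s$ of $\mathcal N$ we have $D(s\mathbf 1)=(\nabla s+isu)\cdot\mathbf 1$. So $\delta$ computes $H(L;\mathcal N)$, where $X+\xi\in L$ acts on $\mathcal N$ by $\nabla_X+i\xi(u)$. For $\mathcal N_w$ this is the action (5).

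Let $\Omega_v$ be the kernel of $\mathcal L_v^\nabla$ on $\mathcal E$-valued forms. On this space $D^2=0$. The operator $\mathcal L_v^\nabla$ is skew-adjoint and commutes with $D$. It therefore commutes with $D^*$ and with the Green operator of the elliptic Laplacian (9). Harmonic forms are annihilated by $D$, so they lie in $\Omega_v$. The Hodge theorem for each side of (9) now gives
$$H(L;\mathcal N)\cong\ker\{D,D^*\}\cong H(\Omega_v,D).\tag{10}$$

It remains to localize the right-hand side. We adapt the argument of [14, 15], allowing the orbits of $v$ not to close. The zero set $N$ of the Killing field $v$ is a closed submanifold on which $\mathcal E$ is flat. We write $H_H(N;\mathcal E)$ for the cohomology of $d^\nabla+H\wedge$ on $N$.

Away from $N$, put $\beta=gv/|v|^2$. The operator $\{D,\beta\wedge\}=i+d\beta\wedge$ is invertible and commutes with $D$. Thus $\Omega_v$ is acyclic over every invariant open subset of $M\setminus N$.

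On a metric tubular neighbourhood of $N$, let $\psi_0$ denote the pullback of $\psi|_N$. Let $h$ be the radial homotopy operator, so that $\{d,h\}\psi=\psi-\psi_0$. It anticommutes with $\iota_v$, because $v$ is linear on the normal spaces. With $b=hH$ we have $H=H_0+db$. Identify $\mathcal E$ with the pullback of $\mathcal E|_N$ by radial parallel transport. Then
$$\nabla=\nabla_0-ih\iota_vH=\nabla_0+i\iota_vb,$$
and therefore
$$e^bDe^{-b}=d^{\nabla_0}+H_0\wedge+\,i\iota_v.$$
The anticommutator of this operator with $h$ is again $\psi\mapsto\psi-\psi_0$. Both $h$ and $e^b$ preserve $\Omega_v$, and $b|_N=0$. So restriction from the tubular neighbourhood to $N$ is an isomorphism in cohomology.

Finally we use the Mayer–Vietoris sequence, with a cutoff depending only on the distance to $N$. Together with (10) it proves the following.

**Theorem 1.** *Let $M$ be a compact twisted generalized Kähler manifold of Killing type, and let $(\mathcal N,u)$ be admissible. Restriction of harmonic forms gives a linear isomorphism*
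$$H(L;\mathcal N)\cong H_H\big(\{\chi+u=0\};K^{-1}\otimes\mathcal N\big),\tag{11}$$
*equivariant under all symmetries of the data. In particular $H(L)\cong H_H(\{\chi=0\};K^{-1})$.*

Since $H(L)$ contains the unit, $\chi$ must have a zero.

## 4 Generalized topological sigma models

We return to a mirror pair and assume that it is of Killing type.

We begin with the anomalies. The classes $c_1(L)$ and $c_1(\hat L)$ are the pullbacks of $c_1(L_B)$ to two different spaces, and section 5 will show that one can vanish without the other. What holds on both sides is that *the anomaly vanishes on every instanton, of any genus*.

Indeed, $\det L\cong K^2$ [3], so (7) gives
$$c_1(L)=-\tfrac1\pi[\iota_\chi H].\tag{12}$$
An instanton is a map $\phi:\Sigma\to M$ from a closed Riemann surface with [4]
$$\partial_z\phi\in T_+^{1,0},\qquad\partial_{\bar z}\phi\in T_-^{1,0}.\tag{13}$$
In particular it is $I_+$-holomorphic, and so are its images $\phi_t$ under the flow of $I_+\chi$. Up to sign, $H=d\omega_+(I_+\cdot,I_+\cdot,I_+\cdot)$. The area of $\phi_t$ therefore has derivative
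$$\int_\Sigma\phi_t^*\iota_{I_+\chi}d\omega_+=\pm\int_\Sigma\phi_t^*\iota_\chi H.$$
This is independent of $t$, since $\iota_\chi H$ is closed. An affine function that is nonnegative for all real $t$ is constant, so $\int_\Sigma\phi^*c_1(L)=0$. The same proof applies on $\hat M$.

We turn to the observables. The field $\chi$ projects to a Killing field $\chi_B$ on $B$. Let $Z$ be a connected component of its zero set. We assign to $Z$ a winding and a momentum.

Let $\theta$ be the connection on $M\to B$ defined by $g$. It is preserved by $\chi$, so $d(\theta(\chi))=-\iota_\chi d\theta$, which vanishes over $Z$. Hence on $\pi^{-1}Z$ the field $\chi$ equals a constant element
$$w(Z)\in\mathfrak t.$$
For $Y,w\in\mathfrak t$, invariance and (7) give
$$d\big(a(Y)\big)=-\iota_Y\iota_\chi H,\qquad d\big(F(w,Y)\big)=\iota_Y\iota_wH.\tag{14}$$
So the expression
$$m(Z)(Y)=a(Y)+F(w(Z),Y)\tag{15}$$
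is constant over $Z$ and defines $m(Z)\in\mathfrak t^*$. These charges are real and need not lie in the lattices.

Apply Theorem 1 to $(\mathcal N_w,-w)$. The zero set of $\chi-w$ is the union of those $\pi^{-1}Z$ with $w(Z)=w$. On each of them Cartan's formula reads
$$\{d^\nabla+H\wedge,\iota_Y\}=\mathcal L_Y-i\,m(Z)(Y)+\iota_YH\wedge,\tag{16}$$
where $\mathcal L_Y$ generates the torus action. On forms of weight $m\neq m(Z)$, a suitable $Y$ makes the right-hand side a nonzero constant plus a nilpotent operator. Such forms contribute no cohomology. Combining this with (4), we arrive at our main result.

**Theorem 2.** *For a mirror pair of Killing type and any lattice charges $(m,w)$,*
$$\mathcal R_{m,w}\cong\bigoplus_{Z:\ m(Z)=m,\ w(Z)=w}H_H\big(\pi^{-1}Z;K^{-1}\otimes\mathcal N_w\big).\tag{17}$$
*Mirror symmetry is exact if and only if the summand vanishes for every $Z$ whose charge is a nonzero lattice vector of the form $(m,0)$ or $(0,w)$. In that case $\mathcal M$ induces an isomorphism of graded rings $H(L)\cong H(\hat L)$.*

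The unit lies in $\mathcal R_{0,0}$, so some component has charge $(0,0)$. If the zero set of $\chi_B$ is connected, it follows that $\mathcal R=\mathcal R_{0,0}$. This applies in particular when $\chi=0$.

There is also a topological sufficient condition. If $\iota_YH=d\xi$ with $\mathcal L_\chi\xi=0$, then (14) shows that
$$a(Y)+\xi(\chi)\ \text{ is constant on }M.\tag{18}$$
Suppose that the real Chern classes of both torus bundles vanish. Then $M\to B$ has a flat connection $\theta'$, which we make $\chi$-invariant by averaging over the closure of the flow. The function $\theta'(\chi)$ is then constant. So all $w(Z)$ agree, and hence vanish.

The curvatures of the $\mathcal N_w$ are exact, so every $\iota_YH$ is exact, and we can average its primitive in the same way. By (18) all $m(Z)$ agree, and hence vanish too. We have shown:

**Corollary.** *Mirror symmetry is exact for every anomaly-free model with $H=0$, for every model with a closed pure spinor, and for every one-loop conformal model whose two torus bundles have vanishing real Chern classes.*

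The first case extends the matching of observables in [5] to all dimensions, all ranks of the fibre and all Fourier modes. The structures need not be adapted to the fibration, and $\hat H$ may be nonzero. Anomaly cancellation cannot be dropped. For a circle acting diagonally on $\mathbb{CP}^1\times T^2$, two holomorphic vector fields give B model observables of nonzero momentum.

Monodromy can be included. Suppose that the torus actions exist only over open sets of $B$ and differ by automorphisms on overlaps [8]. Invariance, $\mathcal M$ and averaging over the fibres still make sense, and Theorem 1 applies unchanged. On a component $N$ of $\{\chi=0\}$, the covector $\mu=a|_{\mathfrak t}$ is locally constant by (14), so it vanishes everywhere or nowhere.

If $\mu\neq0$, then (16) shows that invariant forms are acyclic over small open sets of the base. If $\mu=0$, the same holds for forms of zero average. Indeed, for a basis $Y_j$ of $\mathfrak t$, the homotopy $\sum\mathcal L_{Y_j}\iota_{Y_j}$ produces the invertible operator $\sum\mathcal L_{Y_j}^2$ plus a commuting nilpotent term. By Mayer–Vietoris, $H(L)$ is the invariant cohomology plus the contributions of the components with $\mu\ne0$. The same is true on $\hat M$.

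If $\chi=0$, the unit forces $\mu=0$. The mirror field $\hat\chi$ is then vertical, hence locally a constant element of $\hat{\mathfrak t}$. It has a zero, so it vanishes too. Thus *the first two cases of the corollary also hold with monodromy*.

We close this section with the instantons, again for principal bundles. In Euclidean signature, Buscher's transformation [18] does not preserve the reality of the fields (compare [19]). We therefore allow complex fibre coordinates, which makes sense because no background field depends on them. Consider solutions of (13) that also satisfy the field equation $\nabla^+_{\bar z}\partial_z\phi=0$. Equation (13) says that
$$\mathcal A_\phi=(\partial\phi+g\partial\phi)+(\bar\partial\phi-g\bar\partial\phi)$$
takes values in $L$.

We look for $\hat\phi$, over the same map to $B$, with $\mathcal A_{\hat\phi}=\mathcal M\mathcal A_\phi$. As $\mathcal M$ respects $C_\pm$, it suffices to match the vector parts. By (2) this means
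$$(\phi,\hat\phi)^*\iota_wF+J_w=0\quad\text{for all }w\in\mathfrak t,\qquad J_w=g(w,\partial\phi-\bar\partial\phi).$$
This asks $\hat\phi$ to be horizontal for a connection on the pulled-back complexified torus bundle. The curvature of that connection is $dJ_w-\phi^*\iota_wH$. The Killing equation and the field equation give
$$dJ_w=-2g(w,\nabla^g_z\partial_{\bar z}\phi)\,dz\wedge d\bar z=\phi^*\iota_wH,$$
so the connection is flat.

On the sphere, $\hat\phi$ therefore exists and is unique up to a constant translation. It satisfies (13) on the mirror because $\mathcal ML=\hat L$. It satisfies the field equation because $\nabla^+_XY$ is given by the $C_+$ component of $[X-gX,Y+gY]$ [20], which $\mathcal M$ preserves. The construction is symmetric in $M$ and $\hat M$. Hence *in genus zero, $\mathcal M$ gives a bijection between these solutions modulo complex fibre translations*. In higher genus the holonomy of the flat connection is the only obstruction.

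## 5 Winding observables and their mirrors

We now show that the charged terms of (17) do occur. Let $G=SU(2)\times SU(2)$. Choose bases $e_j$ and $f_j$ of the two factors with $[e_1,e_2]=2e_3$, $[f_1,f_2]=2f_3$ and cyclic permutations. Let $g$ be the bi-invariant metric for which they are orthogonal, with squared length $\lambda=k/2\pi$, where $k$ is a positive integer. The Cartan form $H=g([\cdot,\cdot],\cdot)$ has period $2\pi k$ on each factor.

Put $Ie_1=e_2$, $If_1=f_2$ and $Ie_3=f_3$. Let $I_+$ and $I_-$ be the left and right invariant extensions of $I$. This is a GKS [3]. The connections $\nabla^\pm$ are flat, so it is conformal with $\Phi=0$. Superscripts $L,R$ will denote left and right invariant vector fields. Formula (20) of the appendix gives
$$\chi=-\frac1{2\lambda}\big(e_3^L+e_3^R+f_3^L+f_3^R\big).$$

The field $Y=e_3^L+f_3^R$ generates a free action of $U(1)$ preserving the GKS. We take
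$$M=G/\mathbb Z_k,\qquad\mathbb T=U(1)/\mathbb Z_k,\qquad B=G/U(1)\cong S^2\times S^3.$$
The Maurer–Cartan equations give $\iota_{e_3^L}H=d\xi_1$ and $\iota_{f_3^R}H=d\xi_2$, where $\xi_1=-ge_3^L$ and $\xi_2=gf_3^R$. The sum $\xi=\xi_1+\xi_2$ is basic, since $\xi(Y)=0$. With $\theta=gY/2\lambda$, the form $H_B=H+d(\theta\wedge\xi)$ is then basic as well. A T-dual is
$$\hat M=B\times S^1,\qquad\hat H=H_B-\lambda\,d\theta\wedge dy,\qquad F=-\theta\wedge\xi+\lambda\,\theta\wedge dy,$$
with $y$ of period $2\pi$.

This is a properly quantized pair. The integral of $F$ over $\mathbb T\times S^1$ is $2\pi$. The Gysin sequence embeds $H^3(B,\mathbb Z)$ as a primitive sublattice of $H^3(G,\mathbb Z)$, so $H_B$, $H$ and $\hat H$ have periods in $2\pi\mathbb Z$. The mirror is conformal at one loop by [18]. Conformal models on $S^2\times S^3$ were studied in [21].

On the first factor, $e_3^L+e_3^R$ is a multiple of $e_3^L$ only where $e_3^R=\pm e_3^L$, since the two fields have equal length. The second factor is similar. Hence $\chi$ is vertical exactly on the images $N_0,N_1\subset M$ of the two-tori
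$$\{x:\mathrm{Ad}_x(e_3+f_3)=-(e_3+f_3)\},\qquad\{x:\mathrm{Ad}_x(e_3+f_3)=e_3+f_3\}.$$
We have $\chi=0$ on $N_0$ and $\chi=w:=-Y/\lambda$ on $N_1$. Since $F(w,\partial_y)=-1$, this $w$ lies in the winding lattice.

Each $N_j$ is an orbit of the two-torus of symmetries generated by $e_3^L$ and $f_3^R$. We choose $\rho$ invariant under this larger torus. The first identity in (14), and (16) for $\mathcal N$ trivial, also hold for its generators, and so does (18). By Theorem 1, $H(L)$ comes from $N_0$ alone, and it contains the invariant unit. Hence $a(e_3^L)=a(f_3^R)=0$ on $N_0$. The flat bundle $K^{-1}|_{N_0}$ is thus trivial, and $\dim H(L)=\dim H^\bullet(T^2)=4$.

On $N_1$, equation (18) now gives
$$a(e_3^L)=-\xi_1(\chi)=-1,\qquad a(f_3^R)=-\xi_2(\chi)=1.$$
So $a(Y)=0$, and $N_1$ has the pure winding charge $(0,w)$.

The function $s=e^{-iy}$ trivializes $\mathcal N_w$, with $\nabla s=-i\lambda^{-1}\xi\,s$. The connection on $K^{-1}\otimes\mathcal N_w$ is therefore $d-i(a+\xi/\lambda)$. On $N_1$ the form $a+\xi/\lambda$ takes the values $(-2,2)$ on $(e_3^L,f_3^R)$. This is an integral weight which is trivial on $\mathbb Z_k$, so the flat bundle is trivial. Theorem 2 yields
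$$\dim H(L)=4,\qquad\dim H(\hat L)=8.$$

We can exhibit the additional classes directly. Let $x_0,x_1,x_2\in\ell_+$ and $z_0,z_1,z_2\in\ell_-$ be the left and right invariant frames defined by $e_3-if_3$, $e_1-ie_2$ and $f_1-if_2$. Their nonzero brackets are
$$[x_0,x_1]=2ix_1,\quad[x_0,x_2]=2x_2,\quad[z_0,z_1]=-2iz_1,\quad[z_0,z_2]=-2z_2.$$
By (5), $x_0$ acts on $s$ by $2i$, $z_0$ acts by $-2$, and the others act by zero. In the dual frames, the complex $s\,\Lambda^\bullet(x^j,z^j)$ with constant coefficients therefore has cohomology
$$e^{-iy}\,x^1\wedge z^2\wedge\Lambda^\bullet(x^0,z^0).$$
These cocycles are $Y$-invariant, so they live on $\hat M$. They remain independent in cohomology, because integrating coefficients over $G$ is a chain map. In the same way $H(L)=\Lambda^\bullet(x^0,z^0)$, in agreement with [13]. The Poincaré polynomials are thus $(1+t)^2$ on $M$ and $(1+t)^2(1+t^2)$ on $\hat M$.

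The anomalies can be read off from the same frames. Under $Y$, the section $x_1$ has weight $2$, the section $z_2$ has weight $-2$, and the others are invariant. So $\det L_B$ is trivial, and both models above are anomaly-free, even integrally.

For the opposite twist the $z_j$ are conjugated, and the total weight is $4$. The corresponding class on $B$ is $\pm4$ times the Euler class of $G\to B$, which generates $H^2(B,\mathbb Z)$. It vanishes in $H^2(M,\mathbb R)=0$ but not in $H^2(\hat M,\mathbb R)$. Thus the generalized A model on $M$ satisfies the anomaly condition, while its mirror B model does not.

The example suggests that, in the presence of flux, the ring to attach to a mirror pair is $\mathcal R$, which treats momentum and winding alike. Our results concern the classical BRST cohomology of the closed sector on smooth fibrations. We have not treated instanton corrections to the product, singular fibres or branes. For branes on tori see [22].

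## A Appendix

Here we express (6) in bi-Hermitian terms and verify the three cases listed in section 3.

Put $\gamma_\pm(X)=gX\wedge\pm\,\iota_X$. These are anticommuting Clifford actions with $\gamma_\pm(X)^2=\pm|X|^2$ and $\gamma_\pm(X)^*=\pm\gamma_\pm(X)$. In an orthonormal frame $E_a$, define a unitary connection on forms by
$$\mathbf D_a=\nabla^g_a+\tfrac18H_{abc}(\gamma_+^{bc}+\gamma_-^{bc}).$$
It satisfies $[\mathbf D_X,\gamma_\pm(Y)]=\gamma_\pm(\nabla_X^\pm Y)$, so it preserves $K$ and each $U^{r,s}$. Substituting $E^a\wedge=\frac12(\gamma_+^a+\gamma_-^a)$ in $d_H$ gives
$$d_H=\sum_\pm\Big(\tfrac12\gamma_\pm^a\mathbf D_a-\tfrac1{24}H_{abc}\gamma_\pm^{abc}\Big),\qquad i\iota_v=\tfrac i2\gamma_+(v)-\tfrac i2\gamma_-(v).\tag{19}$$
The terms labelled $+$ are skew-adjoint and those labelled $-$ are self-adjoint. Since $H$ has no $(3,0)$ part for either complex structure, they have bidegrees $(\pm1,0)$ and $(0,\pm1)$ respectively. Both properties persist after coupling to a unitary connection. This is the decomposition used in section 3.

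On $K$ we have $\gamma_\pm(I_\pm X)\rho=-i\gamma_\pm(X)\rho$. Only the trace of $H$ therefore contributes to the cubic terms:
$$H_{abc}\gamma_\pm^{abc}\rho=\mp6i\gamma_\pm(u_\pm)\rho,\qquad gu_\pm=\tfrac12\sum_aH(E_a,I_\pm E_a,\cdot\,).$$
Write $\mathbf D\rho=(iA-d\Phi)\rho$ with $A$ real. Then (19) becomes
$$d_H\rho=i\big(A\wedge+\,\gamma_+(X_+)+\gamma_-(X_-)\big)\rho,\qquad X_\pm=\pm\tfrac14u_\pm-\tfrac12I_\pm\operatorname{grad}\Phi.$$
Comparison with (6) gives
$$\chi=X_--X_+,\qquad a=A+gX_++gX_-.\tag{20}$$

The curvature of $\mathbf D$ is $\sum_\pm\mp\frac14g(R^\pm E_b,E_c)\gamma_\pm^{bc}$. Evaluating it on $\rho$, we find
$$dA=\tfrac12(r_++r_-),\qquad r_\pm(U,V)=\tfrac12\sum_bg\big(R^\pm(U,V)E_b,I_\pm E_b\big).\tag{21}$$

*Case 1.* For $H=0$ both $I_\pm$ are Kähler. The tangent bundle splits into the parallel subbundles $T_1=\ker(I_+-I_-)$, $T_2=\ker(I_++I_-)$ and their orthogonal complement $T_3$. By (21), $dA=-\frac14\operatorname{tr}\big(R\,(I_++I_-)\big)$, to which $T_2$ does not contribute. On $T_3$ the operator $[I_+,I_-]$ is invertible, commutes with $R$ and anticommutes with $I_\pm$, so $T_3$ does not contribute either.

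Thus $dA$ is, up to sign, the Ricci form of the local factor tangent to $T_1$. If $c_1(L)=0$ it is exact, and the $dd^c$-lemma gives $dA=d(gI_+\operatorname{grad}\Phi)$ for some $\Phi$. Taking the trace over $T_1^\perp$ shows that the Laplacian of $\Phi$ along $T_1^\perp$ vanishes. Multiplying by $\Phi$ and integrating gives $\operatorname{grad}\Phi\in T_1$. Then (20) yields $\chi=0$ and $da=0$.

*Case 2.* Choose $e^{-\Phi}$ to be the norm of the closed spinor. Then $e=0$ in (6).

*Case 3.* A metric connection with closed skew torsion $S$ satisfies the Bianchi identity (see [23])
$$R(U,X,Y,Z)+R(U,Y,Z,X)+R(U,Z,X,Y)=(\nabla_US)(X,Y,Z),$$
where $R(U,X,Y,Z)=g(R(U,X)Y,Z)$. Take $S=\mp H$, $Y=E_a$ and $Z=I_\pm E_a$, and sum over $a$. With $\mathrm{Ric}(U,X)=\sum_aR(E_a,U,X,E_a)$ this gives
$$r_\pm(U,X)=\mathrm{Ric}^\pm(U,I_\pm X)\mp g(\nabla^\pm_Uu_\pm,X).$$
The one-loop equations turn this into
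$$r_\pm(U,X)=-4g(\nabla_U^\pm X_\pm,X).$$
The left-hand side is skew, so $X_\pm$ are Killing fields, as is known from [24]. Expressing $\nabla^\pm$ through $\nabla^g$, we also obtain
$$d(gX_\pm)=-\tfrac12r_\pm\mp\iota_{X_\pm}H.$$
By (20) and (21), $\chi$ is Killing and $da=\iota_{X_--X_+}H=\iota_\chi H$. This is (7).
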